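\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\HH}{{\rm H}}

\begin{document}

\title{Intersections of two Schubert varieties in arbitrary position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ and $Y$ be Schubert varieties in a minuscule flag variety, attached to two arbitrary Borel subgroups. We prove that the scheme $X\cap Y$ is generically reduced in every characteristic. When it has the expected dimension, we prove that the sum of the homogeneous ideals of $X$ and $Y$ is radical.
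\end{abstract}
\keywords{Schubert varieties, Minuscule varieties, Frobenius splitting}
\subjclass{Algebraic Geometry, 14M15, 14N15}
\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, and let $M=G/P$ be a flag variety. A \textit{Schubert variety} in $M$ is the closure of an orbit of some Borel subgroup. Two Schubert varieties $X$, $Y$ \textit{meet properly} if every component of $X\cap Y$ has dimension $\dim X+\dim Y-\dim M$. All intersections below are scheme-theoretic.

The scheme $X\cap Y$ is well understood in the two extreme relative positions of the Borel subgroups. It is reduced when they are equal, by a theorem of Ramanathan \cite{Ra}. It is also reduced when they are opposite, in which case it is a Richardson variety (cf. \cite{BL}, and \cite{Kl} in characteristic zero). Both facts can be proved by Frobenius splitting (cf. \cite{MR1}, \cite{BK}).

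In the intermediate positions, the topology of intersections of cells was studied in \cite{Cu} and \cite{SSV}. For Grassmannians, Vakil \cite{Va} followed one particular chain of relative positions and proved that the varieties occurring in his degenerations have multiplicity one. In general, however, $X\cap Y$ can have multiple components, already on a quadric threefold (see Example \ref{ex4.2}).

In this article, we prove that multiple components never occur when $M$ is \textit{minuscule}. These varieties are the Grassmannians, the even-dimensional quadrics, the spinor varieties, the Cayley plane and the Freudenthal variety. No assumption is made on the relative position, the dimension of the intersection or the characteristic.

\begin{thm}\label{thm1.1}
Let $M$ be minuscule, let $X,\,Y\subset M$ be Schubert varieties for any two Borel subgroups, and let $Z=X\cap Y$. At every point $x\in Z$, the Zariski tangent space $T_xZ$ is spanned by tangent directions of lines contained in $Z$. Consequently, $Z$ is smooth wherever $Z_{\rm red}$ is smooth. In particular, $Z$ is generically reduced.
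\end{thm}

For an ample line bundle $L$ on $M$, write
$$I_X(L):={\rm ker}\{\HH^0(M,L)\to \HH^0(X,L)\}.$$

\begin{cor}\label{cor1.2}
If moreover $X$ and $Y$ meet properly, then $Z$ is reduced and Cohen--Macaulay, and $[X]\cdot[Y]$ is the sum of the classes of its irreducible components. For any ample $L$, the ideal
$$\bigoplus_{m\ge1}\bigl(I_X(L^m)+I_Y(L^m)\bigr)\subset\bigoplus_{m\ge0}\HH^0(M,L^m)$$
is radical.
\end{cor}

The proof of Theorem \ref{thm1.1} is short. For a single minuscule Schubert variety, the tangent space is classically computed by moving $x$ to a torus-fixed point (cf. \cite{Se}, \cite{Po}). For two Schubert varieties, there need not be a maximal torus which fixes $x$ and preserves both. But the stabilizer of $x$ acts on $T_xM$ through its reductive quotient, and this quotient does contain a maximal torus preserving both $T_xX$ and $T_xY$. Its weight vectors are tangent to lines of $M$, and such a line lies in every Schubert variety to which it is tangent.

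The assertion on ideals needs a second result, which holds for all flag varieties. It extends to every proper intersection properties that are known for Richardson varieties (cf. \cite{BL}).

\begin{thm}\label{thm1.3}
Let $X,\,Y$ be Schubert varieties in any $G/P$ which meet properly, let $Z=X\cap Y$, and let $L$ be ample. Then $Z$ is Cohen--Macaulay, $\HH^i(Z,L)=0$ for $i>0$, and restriction induces
\begin{equation}\label{1.1}
\HH^0(M,L)\big/\bigl(I_X(L)+I_Y(L)\bigr)\cong \HH^0(Z,L).
\end{equation}
The dimension of this space is the same as when $Y$ is translated into position opposite to $X$.
\end{thm}

To prove it, we split the total space of the family of all translates, using the splitting of a product of two flag varieties (cf. \cite{MR2}, \cite{BK}). We then pass to the special fiber by flatness, so no splitting of $Z$ itself is needed.

For intersections of excess dimension, our result stops at Theorem \ref{thm1.1}. It confines embedded components to the singular locus of $Z_{\rm red}$, but we do not claim that they are absent.

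The article is organized as follows. Section 2 recalls the facts that we use and constructs the family of intersections. Theorem \ref{thm1.1} is proved in Section 3. In Section 4, we prove Theorem \ref{thm1.3} and Corollary \ref{cor1.2}, and give two examples which limit possible generalizations.

\section{Preliminaries and variation of the Borel subgroup}

In characteristic $p>0$, a \textit{splitting} of a scheme $N$ is an $\sO_N$-linear map $\varphi:F_*\sO_N\to\sO_N$ with $\varphi(1)=1$. A closed subscheme $S$ is \textit{compatibly split} if $\varphi(F_*\sI_S)\subset\sI_S$. The following facts are in \cite[\S1.1 and \S1.2]{BK}.

\begin{prop}\label{prop2.1}
Let $N$ be a projective variety with a splitting.
\begin{itemize}
\item[(1)] Unions and intersections of compatibly split subschemes are compatibly split.
\item[(2)] If $f:N\to N'$ satisfies $f_*\sO_N=\sO_{N'}$, then $N'$ has a splitting compatible with the images of all compatibly split subschemes.
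\item[(3)] If $S$ is compatibly split and $\sL$ is ample, then $\sL$, $\sO_S\otimes\sL$ and $\sI_S\otimes\sL$ have no higher cohomology.
\end{itemize}
\end{prop}

Fix a Borel subgroup $B\subset P$. Let $W$ be the Weyl group, and identify $\sB=G/B$ with the variety of Borel subgroups.

\begin{thm}\label{thm2.2}
\begin{itemize}
\item[(1)] {\rm (see \cite{MR1}, \cite{Ra})} Every Schubert variety $X\subset M$ is Cohen--Macaulay, and $\HH^0(M,L)\to\HH^0(X,L)$ is surjective for $L$ ample.
\item[(2)] {\rm (see \cite[Theorem 2.3.10]{BK})} In characteristic $p>0$, the variety $\sB\times\sB=G\times^B\sB$ has a splitting compatible with all the subvarieties
$$\overline{BvB}\times^B\overline{BwB}/B\qquad(v,\,w\in W).$$
\end{itemize}
\end{thm}

Let $w_0\in W$ be the longest element. Taking $w=w_0$ in (2) gives the products of $B$-stable Schubert varieties with $\sB$. Taking $v=w_0$ gives the closures of $G$-orbits in $\sB\times\sB$.

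After a translation, we can assume that $X$ is $B$-stable. Let $Y$ be the closure of an orbit of the Borel subgroup $B'$, which corresponds to a point $b\in\sB$. In $M\times\sB$, consider
\begin{equation}\label{2.1}
\sX:=X\times\sB,\qquad \sY:=G\cdot(Y\times\{b\})\cong G\times^{B'}Y,\qquad \sZ:=\sX\cap\sY.
\end{equation}
Here $\sY$ is the closure of a $G$-orbit. Let $\pi:M\times\sB\to\sB$ be the projection. The families $\sX$ and $\sY$ are locally trivial over $\sB$, and the fibers of $\sX$, $\sY$, $\sZ$ over $b$ are the schemes $X$, $Y$, $Z$. With $\sK:=\sI_{\sX}\cap\sI_{\sY}$, we have the exact sequence
\begin{equation}\label{2.2}
0\to\sK\to\sO_{M\times\sB}\to\sO_{\sX}\oplus\sO_{\sY}\to\sO_{\sZ}\to0.
\end{equation}
We denote the pullback of $L$ to $M\times\sB$ by the same letter.

\begin{lem}\label{lem2.3}
Let $L$ be ample on $M$ and let $\sF$ be any term of \eqref{2.2}. Then $R^i\pi_*(\sF\otimes L)=0$ for $i>0$.
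\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{2.3}
\HH^i(M\times\sB,\,\sF\otimes L\otimes\pi^*A)=0\qquad(i>0)
\end{equation}
for every ample line bundle $A$ on $\sB$. In characteristic $p>0$, push the splitting of Theorem \ref{thm2.2} (2) forward along $\sB\times\sB\to M\times\sB$. By Proposition \ref{prop2.1} (2), the resulting splitting is compatible with $\sX$ and $\sY$. It is therefore compatible with $\sX\cup\sY$ and $\sZ$. Since $L\otimes\pi^*A$ is ample, Proposition \ref{prop2.1} (3) gives \eqref{2.3}.

In characteristic zero, all these objects have flat models over $\mathbb Z[1/n]$ for some $n$. For large $p$, their reductions are the corresponding objects in characteristic $p$. Thus \eqref{2.3} follows by semicontinuity (see \cite[\S1.6]{BK}).

Now take $A$ so ample that all the sheaves $R^i\pi_*(\sF\otimes L)\otimes A$ are globally generated and have no higher cohomology. By the Leray spectral sequence, their spaces of sections are the groups in \eqref{2.3}. Hence these sheaves vanish for $i>0$.
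\end{proof}

\section{Lines on minuscule varieties}

\begin{defn}\label{defn3.1}
We call $M=G/P$ \textit{minuscule} if $G$ is simple of type $A$, $D$ or $E$, and $P$ is the maximal parabolic subgroup attached to a simple root $\alpha$ which has coefficient $1$ in the highest root.
\end{defn}

Let $M\subset\mathbb P(V)$ be the minimal embedding, where $\mathbb P(V)$ is the space of lines in $V$. For any maximal torus $T$, the weights of $V$ form a single $W$-orbit and have multiplicity one. The weight lines $e_\chi$ are exactly the $T$-fixed points of $M$. A \textit{line} of $M$ means a projective line of $\mathbb P(V)$ contained in $M$.

The next lemma follows from the linear equations of minuscule Schubert varieties (cf. \cite{Se}). We include a direct proof.

\begin{lem}\label{lem3.2}
Let $X\subset M$ be a Schubert variety, and let $\ell$ be a line of $M$ through $x\in X$. If $T_x\ell\subset T_xX$, then $\ell\subset X$.
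\end{lem}

\begin{proof}
We can assume that $X$ is $B$-stable. Let $T\subset B$ be a maximal torus and let $\mathbb P(V_X)$ be the linear span of $X$, which is also $B$-stable. We claim that, as sets,
\begin{equation}\label{3.1}
X=M\cap\mathbb P(V_X).
\end{equation}

Suppose first that $e_\chi\in\mathbb P(V_X)$. Then some point $y\in X$ has a nonzero $\chi$-coordinate. All weights of $V$ have the same length, so $(\chi,\chi)>(\chi,\chi')$ for every weight $\chi'\neq\chi$. For a one-parameter subgroup $\eta$ of $T$ which is a positive multiple of $\chi$, we get $\lim_{t\to\infty}\eta(t)y=e_\chi$. Thus $e_\chi\in X$.

By the Bruhat decomposition, any point of $M\cap\mathbb P(V_X)$ lies in an orbit $B\cdot e_\chi$. Then $e_\chi\in\mathbb P(V_X)$, so $e_\chi\in X$ and the whole orbit lies in $X$. This proves \eqref{3.1}.

Since $T_x\ell\subset T_xX\subset T_x\mathbb P(V_X)$, the line $\ell$ lies in the linear space $\mathbb P(V_X)$. Hence $\ell\subset X$ by \eqref{3.1}.
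\end{proof}

For $x\in M$, let $P_x$ be its stabilizer, $U_x$ the unipotent radical of $P_x$, and $H_x:=P_x/U_x$.

\begin{lem}\label{lem3.3}
\begin{itemize}
\item[(1)] The action of $P_x$ on $T_xM$ factors through $H_x$.
\item[(2)] For any maximal torus $S\subset H_x$, each weight space of $S$ in $T_xM$ has dimension one and is tangent to a line of $M$.
\item[(3)] For any Schubert variety $X$ containing $x$, the subspace $T_xX$ is stable under a Borel subgroup of $H_x$.
\end{itemize}
\end{lem}

\begin{proof}
Lift $S$ to a maximal torus $T\subset P_x$, and choose a Borel subgroup between $T$ and $P_x$. Grade the roots by their coefficient of $\alpha$. This gives
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1,\qquad T_xM=\mathfrak g/(\mathfrak g_0\oplus\mathfrak g_1).$$
The group $U_x$ is generated by root subgroups of degree $1$. Each of them changes a vector of $\mathfrak g_{-1}$ by an element of $\mathfrak g_0\oplus\mathfrak g_1$, which proves (1).

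The weight spaces of $S$ in $T_xM$ are the root spaces of the roots $\beta$ of degree $-1$. Let $v_\chi\in V$ be a weight vector representing $x$. We have $\langle\chi,\beta^\vee\rangle=-1$, so $\chi+j\beta$ is longer than $\chi$ for $j\ge2$ and is not a weight of $V$. Thus the root subgroup of $\beta$ acts by
$$u_\beta(t)\,v_\chi=v_\chi+t\,v',\qquad v'\in V_{\chi+\beta}.$$
Here $v'\neq0$, because this subgroup does not fix $x$. The closure of its orbit through $x$ is the line required in (2).

For (3), let $B_1$ be a Borel subgroup preserving $X$. By the Bruhat decomposition, $B_1\cap P_x$ contains a maximal torus $T_1$ of $G$. The group $B_1$ meets the Levi subgroup of $P_x$ containing $T_1$ in a Borel subgroup of that Levi subgroup. This subgroup fixes $x$ and preserves $X$, so its image in $H_x$ preserves $T_xX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
By Lemma \ref{lem3.3} (3), the subspaces $T_xX$ and $T_xY$ are stable under two Borel subgroups of $H_x$. These two subgroups contain a common maximal torus $S$. Therefore
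$$T_xZ=T_xX\cap T_xY$$
is $S$-stable, and is a sum of weight spaces. By Lemma \ref{lem3.3} (2), there are lines $\ell_1,\ldots,\ell_d$ of $M$ through $x$ such that
\begin{equation}\label{3.2}
T_xZ=T_x\ell_1\oplus\cdots\oplus T_x\ell_d.
\end{equation}
Each $\ell_i$ is tangent to both $X$ and $Y$, so it lies in both by Lemma \ref{lem3.2}. This proves the first assertion.

The lines $\ell_i$ are reduced, so they lie in $Z_{\rm red}$. Thus \eqref{3.2} gives $T_xZ=T_xZ_{\rm red}$. If $Z_{\rm red}$ is smooth at $x$, then
$$\dim T_xZ=\dim_xZ_{\rm red}=\dim_xZ,$$
so $Z$ is smooth at $x$. Such points are dense in every irreducible component.
\end{proof}

\begin{rmk}\label{rmk3.4}
The irreducibility of $X$ and $Y$ was not used. Theorem \ref{thm1.1} holds for any two reduced closed subschemes of $M$, each stable under some Borel subgroup.
\end{rmk}

\section{Proper intersections and their ideals}

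We return to an arbitrary flag variety $M$ and to the family \eqref{2.1}.

\begin{lem}\label{lem4.1}
If $X$ and $Y$ meet properly, then $Z$ is Cohen--Macaulay, and all terms of \eqref{2.2} are flat over an open neighbourhood $U\subset\sB$ of $b$.
\end{lem}

\begin{proof}
The projection $\sY\to M$ is $G$-equivariant. It is therefore locally trivial, with fiber a Schubert variety of $\sB$. Its restriction over $X$ is $\sZ\to X$. By Theorem \ref{thm2.2} (1), $\sZ$ is an irreducible Cohen--Macaulay variety, and
$$\dim\sZ=\dim X+\dim Y-\dim M+\dim\sB.$$
Thus the fiber $Z$ has dimension $\dim\sZ-\dim\sB$ at each of its points. Since $\sB$ is smooth, local coordinates at $b$ form a regular sequence on $\sZ$ at every point of $Z$. Hence $Z$ is Cohen--Macaulay, and $\sZ\to\sB$ is flat along $Z$ (see \cite[Theorem 23.1]{Ma}).

The non-flat locus is closed and $\pi$ is proper, so $\sZ$ is flat over a neighbourhood $U$ of $b$. The sheaves $\sO_{M\times\sB}$, $\sO_{\sX}$ and $\sO_{\sY}$ are flat over $\sB$. The kernel of a surjection of flat sheaves is flat, so $\sK$ is flat over $U$ as well.
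\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Let $\sF$ be a term of \eqref{2.2}. By Lemmas \ref{lem2.3} and \ref{lem4.1}, the sheaf $\sF\otimes L$ is flat over $U$ and has no higher direct images. By cohomology and base change, $\pi_*(\sF\otimes L)$ is locally free on $U$ and commutes with base change. Moreover, the restrictions of $\sF\otimes L$ to the fibers over $U$ have no higher cohomology.

Taking $\sF=\sO_{\sZ}$, we find that $\HH^i(Z,L)=0$ for $i>0$, and that $\dim\HH^0(\sZ_u,L)$ is constant for $u\in U$. Since $U$ contains Borel subgroups opposite to $B$, this proves the assertion on dimensions.

Tensor \eqref{2.2} by $L$ and apply $\pi_*$. By Lemma \ref{lem2.3}, we obtain an exact sequence of vector bundles on $U$. It remains exact at $b$, and gives
$$\HH^0(M,L)\to\HH^0(X,L)\oplus\HH^0(Y,L)\to\HH^0(Z,L)\to0.$$
By Theorem \ref{thm2.2} (1), the two middle summands are the quotients of $\HH^0(M,L)$ by $I_X(L)$ and $I_Y(L)$. The cokernel of the first map is therefore $\HH^0(M,L)/(I_X(L)+I_Y(L))$, which proves \eqref{1.1}.
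\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
The scheme $Z$ is generically reduced by Theorem \ref{thm1.1} and Cohen--Macaulay by Theorem \ref{thm1.3}, hence reduced.

Since $X$ and $Y$ are Cohen--Macaulay and meet properly in a smooth variety, their intersection multiplicities are the lengths of $Z$ at its generic points (see \cite[Proposition 8.2]{Fu}). These lengths are all $1$.

Finally, apply \eqref{1.1} to $L^m$ for all $m\ge1$. It shows that $I_X(L^m)+I_Y(L^m)$ consists exactly of the sections which vanish on the reduced scheme $Z$. Thus the ideal in question is radical.
\end{proof}

The first example below shows that the results do not extend from minuscule to cominuscule varieties. The second shows that they do not extend to three Schubert varieties. We take $k=\mathbb C$ in both.

\begin{ex}\label{ex4.2}
Let $n\ge2$ and let $M\subset\mathbb P^{2n}$ be the quadric
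$$x_0^2+x_1y_1+\cdots+x_ny_n=0.$$
The subvarieties $X=M\cap\{y_1=\cdots=y_{n-1}=0\}$ and $Y=M\cap\{y_n=0\}$ are Schubert varieties for two Borel subgroups of ${\rm Spin}(2n+1)$. Their intersection is defined by
$$y_1=\cdots=y_n=x_0^2=0.$$
It is a double $\mathbb P^{n-1}$, although it has the expected dimension.
\end{ex}

\begin{ex}\label{ex4.3}
On the Grassmannian $M={\rm Gr}(3,6)$, one has $\sigma_{2,1}^3=2$. Let $N\subset M\times\sB^3$ be the incidence variety of this Schubert problem. It is locally trivial over $M$, with fiber a product of three Schubert varieties, so it is irreducible and Cohen--Macaulay.

The map $N\to\sB^3$ has degree $2$, and it is finite outside a closed subset of $\sB^3$ of codimension at least two. Over the complement $U$ of this subset it is flat. If all fibers over $U$ were reduced, we would get a connected \'etale double cover of $U$, which is simply connected. Hence there are three Schubert varieties in ${\rm Gr}(3,6)$ whose intersection is a double point.
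\end{ex}

\end{document}
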